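# A short proof of Davis's theorem on universal graphs at $\aleph_{\omega_1+1}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A family of graphs on a cardinal $\mu$ is *jointly universal* if every graph on $\mu$ is isomorphic to an induced subgraph of one of its members. We give a short proof of the following theorem of Davis [4]. The statement also records that $\lambda$ stays regular and that $\kappa$ is a strong limit.

**Theorem.** *Let $\kappa$ be supercompact and let $\lambda<\kappa$ be regular and uncountable. There is a forcing extension in which $\lambda$ is regular, $\kappa=\aleph_\lambda$ is a strong limit, $2^{\aleph_\lambda}=2^{\aleph_{\lambda+1}}=\aleph_{\lambda+3}$, and there is a jointly universal family of $\aleph_{\lambda+2}$ graphs on $\aleph_{\lambda+1}$.*

**Previous work.** Džamonja and Shelah [5] obtained a small jointly universal family on $\kappa^+$, with $2^\kappa$ large, for a strong limit $\kappa$ of cofinality $\omega$. Cummings, Džamonja, Magidor, Morgan and Shelah [2] treated uncountable cofinality. Cummings, Džamonja and Morgan [3] reached $\kappa=\aleph_\omega$, and Davis reached $\kappa=\aleph_\lambda$.

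Poór and Shelah [9] later obtained a single universal graph, using singularizing forcings that do not collapse cardinals. They left small singular cardinals to future work. As far as I know, Davis's proof is the only previous proof of the theorem above.

Davis guesses the final Radin forcing with a diamond sequence, along an iteration of length $\kappa^{+4}$ whose iterands refer to Radin names. He then cuts the iteration at a reflection point and compares the different Radin forcings by a criterion for genericity.

**What is new.** The proof here is simpler in three ways.

1. *The preparation guesses nothing.* It is an iteration of length $\kappa^{++}$ that mentions neither measures nor Radin names. Its chain condition is one $\Delta$-system argument. No diamond, reflection, iteration theorem or genericity criterion is needed.
2. *The Radin forcing needs much less structure.* It is defined directly from one embedding, without supercompact measure sequences, projections or Boolean algebras. Its lower points need not carry measures, because we use a Prikry lemma only at the top.
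3. *One statement gives most conclusions.* In the final model there is a single set $Y$ such that every binary relation on $\kappa^+$ is the preimage of $Y$ under a function into $V_\kappa$ from the prepared model. This gives the universal family. By counting, it also bounds $2^{\kappa^+}$ and shows that $\kappa$ remains a strong limit cardinal.

**Borrowed ideas.** Embedding graphs along branches of a tree comes from [5, 2]. Poór and Shelah [9] introduced the plan of transferring universality from $\kappa$-coloured graphs by a filter that is $\kappa^{++}$-directed modulo bounded sets. The last forcing is a variant of Magidor–Radin forcing [8, 10], with collapses guided as in Foreman–Woodin [6] and [3, §2]. The master condition and Lemmas 5 and 6 adapt ideas from [3, 4]. No result of these papers is assumed.

## 2. The ground model

We write $q\le p$ when $q$ is stronger, and "$\mu$-closed" refers to sequences of length less than $\mu$. Apart from textbook facts about forcing and elementary embeddings, we use only the Laver preparation, started above $\lambda$.

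**Fact** (Laver [7]; see also [1]). *If $\kappa$ is supercompact and $\lambda<\kappa$, there is a $\lambda^+$-closed, $\kappa$-cc poset $\mathbb L\subseteq V_\kappa$ with the following property. Let $\dot{\mathbb P}$ name a $\kappa$-directed closed poset. Then $\kappa$ is supercompact after $\mathbb L*\dot{\mathbb P}$. Moreover, for all large $\mu$ there is a $\mu$-supercompactness embedding $j:V\to M$ with critical point $\kappa$ such that $j(\mathbb L)$ factors in $M$ as $\mathbb L*\dot{\mathbb P}*\dot{\mathbb T}$. Here $\dot{\mathbb T}$ is forced to be $\mu^+$-closed, and $j\restriction\mathbb L$ is the inclusion of the first factor.*

We may assume that $\lambda$ is a successor cardinal. Otherwise, first force with $\operatorname{Col}(\omega,{<}\lambda)$. This makes $\lambda=\omega_1$ and, being small, keeps $\kappa$ supercompact.

We may also assume that
$$2^\kappa=\kappa^+,\qquad 2^{\kappa^+}=\theta,\qquad\text{where }\theta:=\kappa^{+3}.$$
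To arrange this, force with a Laver preparation followed by $\operatorname{Add}(\kappa^+,1)*\operatorname{Add}(\kappa^{++},1)*\operatorname{Add}(\kappa^+,\kappa^{+3})$. Call the resulting model $V$.

## 3. The preparation

A *colouring* is a function $\kappa^+\times\kappa^+\to V_\kappa$.

**Proposition 1.** *There is a forcing extension $W$ of $V$, with no new subsets of $\lambda$, in which $2^\kappa=2^{\kappa^+}=\theta=\kappa^{+3}$ and the following hold.*

**(U)** *There are colourings $d_k$ $(k<\kappa^{++})$ such that every colouring has the form $c(\zeta,\eta)=d_k(e(\zeta),e(\eta))$ for some $k$ and some injection $e:\kappa^+\to\kappa^+$.*

**(L)** *There is an elementary $j:W\to M$ with critical point $\kappa$, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$, with the following property. For any functions $h_\zeta:\kappa\to V_\kappa$ $(\zeta<\kappa^+)$ there is $\varphi:\kappa\to V_\kappa$ such that*

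- *for each $\zeta$, we have $h_\zeta(\nu)\in\varphi(\nu)$ for all large $\nu<\kappa$;*
- *$j(\varphi)(\kappa)=\{j(h_\zeta)(\kappa):\zeta<\kappa^+\}$.*

Let $G_0$ be generic for the Laver preparation of $V$. We work in $V[G_0]$, where the above cardinal arithmetic still holds. Fix distinct functions $x_\alpha:\kappa^+\to2$ for $\alpha<\theta$. Since $2^{<\kappa^+}=\kappa^+$, we can code the sequences $x_\alpha\restriction\zeta$ $(\zeta<\kappa^+)$ injectively by ordinals $\tau(\alpha,\zeta)<\kappa^+$. In particular, $\tau(\alpha,\zeta)$ determines $\zeta$.

### One step

Given colourings $\langle c_\alpha:\alpha<\theta\rangle$, let $\mathbb Q$ consist of the pairs of partial functions
$$f:\theta\times\kappa^+\rightharpoonup\kappa,\qquad \varphi:\theta\times\kappa\rightharpoonup V_\kappa$$
of size less than $\kappa$ that satisfy the following whenever the terms are defined. We write $e_\alpha(\zeta)=(\tau(\alpha,\zeta),f(\alpha,\zeta))$.

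- **(Q1)** If $e_\alpha(\zeta)=e_\beta(\zeta)$ and $e_\alpha(\eta)=e_\beta(\eta)$, then $c_\alpha(\zeta,\eta)=c_\beta(\zeta,\eta)$.
- **(Q2)** If $f(\alpha,\zeta)\le\nu$, then $c_\alpha(\zeta,\nu)\in\varphi(\alpha,\nu)$.

The order is reverse inclusion.

Any new argument can be added to $f$: give it a value above all values of $f$ and all $\nu$ occurring in $\operatorname{dom}\varphi$. Any new argument $(\alpha,\nu)$ can be added to $\varphi$: give it the value $\{c_\alpha(\zeta,\nu):(\alpha,\zeta)\in\operatorname{dom}f\}$. So the generic $f$ and $\varphi$ are total.

### The iteration

We define $\mathbb P_i$ for $i\le\kappa^{++}$. At stage $k$, choose $\mathbb P_k$-names $\langle\dot c^k_\alpha:\alpha<\theta\rangle$ listing all colourings, and let $\dot{\mathbb Q}_k$ name the associated poset. A condition in $\mathbb P_i$ is a sequence $p=\langle p(k):k<i\rangle$ such that:

- each $p(k)$ is an actual pair of partial functions, not a name;
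- fewer than $\kappa$ of these pairs are nonempty;
- for each $k<i$, we have $p\restriction k\in\mathbb P_k$ and $p\restriction k\Vdash p(k)\in\dot{\mathbb Q}_k$.

The order is coordinatewise reverse inclusion.

Each instance of (Q1) or (Q2) involves finitely many entries. So, by induction on coordinates, the union of a directed set of fewer than $\kappa$ conditions is a condition. In particular, $\mathbb P_k$ adds no sequences of length less than $\kappa$. Thus it leaves $V_\kappa$ unchanged, and $\mathbb P_{k+1}$ is dense in $\mathbb P_k*\dot{\mathbb Q}_k$.

Also $|\mathbb P_k|\le\theta=\theta^{\kappa^+}$. The next lemma therefore shows inductively that $\mathbb P_k$ forces $2^{\kappa^+}=\theta$, so the required lists exist.

**Lemma 2.** *$\mathbb P_i$ is $\kappa^+$-cc.*

*Proof.* By closing off in $\omega$ steps, any condition can be extended to a condition $p$ for which there is $a\in[\theta]^{<\kappa}$ such that:

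- $a$ is closed under $\tau$;
- $a$ contains every $k$ with $p(k)$ nonempty, and every ordinal occurring as an argument in $p(k)$;
- $p\restriction k$ decides $\dot c^k_\alpha(\zeta,\eta)$ for all $k\in a\cap i$, $\alpha\in a$ and $\zeta,\eta\in a\cap\kappa^+$.

Take $\kappa^+$ such pairs $(p,a)$. As $\kappa^{<\kappa}=\kappa$, we may assume that the sets $a$ form a $\Delta$-system with root $r$. Choose $\delta\in[\kappa,\kappa^+)$ such that the $x_\alpha\restriction\delta$ for $\alpha\in r$ are distinct. After discarding at most $\kappa$ pairs, we have $a\cap\delta\subseteq r$ for every $a$.

There are only $\kappa$ isomorphism types. So we find two pairs $(p,a)$, $(q,b)$ and a bijection $\pi:b\to a$ that fixes $r$ pointwise, commutes with $\tau$, and carries the entries and decided colours of $q$ to those of $p$. Here $\pi$ acts on the arguments of $f,\varphi,c$ and leaves their values alone. Extend $\pi$ by the identity on $a$.

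We show by induction on $k$ that $(p\cup q)\restriction k$ forces $p(k)\cup q(k)\in\dot{\mathbb Q}_k$. If $k\notin r$, one of the two pairs is empty, so let $k\in r$. The unions are functions, since $\pi$ fixes common arguments.

In an instance of (Q2) we have $\nu<\kappa$, so $\nu\in r$. Hence $\{\alpha,\zeta,\nu\}$ lies within $a$ or within $b$. Then $\pi$ carries the instance to an instance in $p(k)$ with the same values, which holds.

The same argument handles an instance of (Q1) if each of $\{\alpha,\zeta,\eta\}$ and $\{\beta,\zeta,\eta\}$ lies within $a$ or within $b$. Otherwise, by symmetry, we may assume
$$\{\alpha,\zeta\}\subseteq a,\quad \{\alpha,\eta\}\subseteq b,\quad \zeta\notin b,\quad \eta\notin a.$$
Since $f(\beta,\zeta)$ and $f(\beta,\eta)$ are defined, $\beta$ as well as $\alpha$ lies in $r$. Also $\zeta\ge\delta$, because $\zeta\notin r$. So $\tau(\alpha,\zeta)=\tau(\beta,\zeta)$ implies $\alpha=\beta$, and the instance is trivial. ∎

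### Proof of Proposition 1

Let $H$ be generic for $\mathbb P=\mathbb P_{\kappa^{++}}$, and put $W=V[G_0][H]$. Write $f_k,\varphi_k,e^k_\alpha$ for the generic objects at stage $k$.

The forcing $\mathbb P$ preserves cardinals, and $2^{\kappa^+}=\theta$ in $W$. By density the functions $f_0(\alpha,\cdot)\restriction\kappa$ are distinct, so $2^\kappa=\theta$. By the chain condition, every colouring in $W$ appears at some stage, so it is some $c^k_\alpha$.

**Proof of (U).** Put
$$d_k\big(e^k_\alpha(\zeta),e^k_\alpha(\eta)\big)=c^k_\alpha(\zeta,\eta),$$
and let $d_k$ be $0$ elsewhere. Since $e^k_\alpha(\zeta)$ determines $\zeta$, each $e^k_\alpha$ is injective, and $d_k$ is well defined by (Q1). Finally identify $\kappa^+\times\kappa$ with $\kappa^+$.

**Proof of (L).** Take $j:V\to M$ from the Fact for $\dot{\mathbb P}$ and a large $\mu\ge(2^\theta)^W$. Force with $\mathbb T$ over $W$ to get $K$, and lift $j$ to
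$$j:V[G_0]\to N=M[G_0][H][K].$$
The union $m$ of $j[H]$ lies in $N$ and is a condition of $j(\mathbb P)$. At coordinate $j(k)$, its $f$-part has domain $j[\theta]\times j[\kappa^+]$ and its $\varphi$-part has domain $j[\theta]\times\kappa$.

Working in $N$, extend $m$ by recursion on $k<\kappa^{++}$, taking unions at limits and at the end. At step $k$, first use $j(\kappa)$-closure to strengthen the part below coordinate $j(k)$ so that it decides $j(\dot c^k_\alpha)(j(\zeta),\kappa)$ for all $\alpha<\theta$ and $\zeta<\kappa^+$. Coordinate $j(k)$ has not yet been changed. Using the decided values, add to it the entries
$$\varphi(j(\alpha),\kappa)=\{j(\dot c^k_\alpha)(j(\zeta),\kappa):\zeta<\kappa^+\}\qquad(\alpha<\theta).\tag{1}$$
This does not affect (Q1), and it satisfies all the new instances of (Q2).

Force with $j(\mathbb P)$ below the resulting condition, and lift $j$ to $W$. The set $j[\theta]$ induces a normal fine ultrafilter $U$ on the subsets of $P_\kappa(\theta)$ in $W$. Since $M[G_0][H]$ is closed under $\mu$-sequences in $W$, the forcing $\mathbb T*j(\mathbb P)$ is $\mu^+$-closed in $W$. Hence $U\in W$.

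Given $\langle h_\zeta:\zeta<\kappa^+\rangle\in W$, choose $k,\alpha$ such that $c^k_\alpha(\zeta,\nu)=h_\zeta(\nu)$ for all $\zeta<\kappa^+$ and $\nu<\kappa$. Let $\varphi=\varphi_k(\alpha,\cdot)$. By (Q2), $h_\zeta(\nu)\in\varphi(\nu)$ whenever $\nu\ge f_k(\alpha,\zeta)$. By (1),
$$\big\{x:\varphi(x\cap\kappa)=\{h_\zeta(x\cap\kappa):\zeta\in x\cap\kappa^+\}\big\}\in U.$$
So the ultrapower embedding of $W$ by $U$ witnesses (L). ∎

## 4. Radin forcing with collapses

From now on we work in $W$, with $j:W\to M$ as in (L). The symbol $V_\kappa$ always means $V_\kappa^W$. Write $\mathbb C(\nu,\rho)=\operatorname{Col}(\nu^{+4},{<}\rho)$. For inaccessible $\rho>\nu$, this poset is $\nu^{+4}$-closed, is $\rho$-cc, and is contained in $V_\rho$.

### Points

We define *points* $w=(\kappa_w,o_w,F_w)$ by recursion on $\kappa_w$. Here $\kappa_w>\lambda$ is inaccessible, and $o_w\le\lambda$ is the *order* of $w$. Let
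$$X_w=\{(v,q): v\text{ is a point},\ \kappa_v<\kappa_w,\ o_v<o_w,\ q\in\mathbb C(\kappa_v,\kappa_w)\}.$$
This subset of $V_{\kappa_w}$ depends only on $\kappa_w$ and $o_w$. A set $A\subseteq X_w$ is *open* if it is closed under strengthening the second coordinate in $\mathbb C(\kappa_v,\kappa_w)$. Put $A^{>\delta}=\{(v,q)\in A:\kappa_v>\delta\}$.

We require only that $F_w$ be a nonempty family of open subsets of $X_w$ such that, for every $A\in F_w$:

- **(P1)** $A^{>\delta}\in F_w$ for all $\delta<\kappa_w$;
- **(P2)** for each $\xi<o_w$ there is $(v,q)\in A$ with $o_v=\xi$ and $A\cap X_v\in F_v$.

When we compare points with each other or with ordinals, we identify $w$ with $\kappa_w$.

Write $X_\xi$ for the set $X_w$ with $\kappa_w=\kappa$ and $o_w=\xi$, and put $X=X_\lambda$. We recursively define $u_\xi=(\kappa,\xi,F_\xi)$ for $\xi\le\lambda$, and $p_\xi\in\mathbb C(\kappa,j(\kappa))^M$ for $\xi<\lambda$. Let
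$$F_\xi=\{A\subseteq X_\xi\text{ open}:(u_\eta,p_\eta)\in j(A)\text{ for all }\eta<\xi\}.$$
Choose $p_\xi$ so that, for every open $E\subseteq X$,
$$\text{if }(u_\xi,p)\in j(E)\text{ for some }p\le p_\xi,\text{ then }(u_\xi,p_\xi)\in j(E).\tag{2}$$
This is possible because there are at most $2^\kappa=\theta$ sets $E$, while $\mathbb C(\kappa,j(\kappa))^M$ is $\theta^+$-closed in $W$. Go through the sets $E$ in turn, strengthening the condition to enter $j(E)$ whenever possible, and take a lower bound.

Each $u_\xi$ lies in $M$ by closure. We check inductively that it is a point, a statement that is absolute between $W$ and $M$. By induction $X_\xi\in F_\xi$, and (P1) is clear. If $A\in F_\xi$ and $\eta<\xi$, then $j(A)\cap X_\eta=A\cap X_\eta\in F_\eta$. So $(u_\eta,p_\eta)$ witnesses (P2) for $j(A)$ and $\eta$, and elementarity gives a witness for $A$.

Put $F=F_\lambda$. Since $\kappa$ is the critical point of $j$, the family $F$ is closed under intersections of fewer than $\kappa$ sets. For the same reason, whenever $A_s\in F$ for $s\in V_\kappa$, it contains the diagonal intersection
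$$\{(v,q)\in X:(v,q)\in A_s\text{ for all }s\in V_{\kappa_v}\}.$$

**Lemma 3.** *If $A_\zeta\in F$ for $\zeta<\kappa^+$, there is $A\in F$ such that for each $\zeta$ we have $A^{>\delta}\subseteq A_\zeta$ for some $\delta<\kappa$.*

*Proof.* For each $\zeta$ and $v$, choose a maximal antichain in $\{q:(v,q)\in A_\zeta\}$. Let $h_\zeta(\nu)$ be the set of pairs $(v,q)$ with $\kappa_v=\nu$ and $q$ in the chosen antichain. By the $\kappa$-cc, $h_\zeta(\nu)\in V_\kappa$.

For a set $a$, let ${\downarrow}a$ be the set of $(v,q)\in X$ such that $(v,q')\in a$ for some $q'\ge q$. The set
$$E_\zeta=\{(v,q)\in X:(v,q)\in{\downarrow}h_\zeta(\kappa_v)\}$$
is an open subset of $A_\zeta$, and every pair in $A_\zeta$ can be strengthened into it. So $E_\zeta\in F$ by (2).

Take $\varphi$ from (L), and define the open set
$$A=\{(v,q)\in X:(v,q)\in{\downarrow}a\text{ for every }a\in\varphi(\kappa_v)\}.$$
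The second clause of (L) says that $(u_\xi,p_\xi)\in j(A)$ exactly when $(u_\xi,p_\xi)\in j(E_\zeta)$ for all $\zeta$. Hence $A\in F$. The first clause gives $A^{>\delta}\subseteq E_\zeta$ for all large $\delta$. ∎

### The forcing

A *stem* is a sequence $s=\langle(w_i,A_i,q_i):i\le n\rangle$, with $n<\omega$, such that:

- $w_0$ is the dummy point $(\lambda,0,\{\emptyset\})$;
- $w_1<\dots<w_n$ are points below $\kappa$ of order less than $\lambda$;
- $A_i\in F_{w_i}$ and $q_i\in\mathbb C(\kappa_{w_i},\kappa_{w_{i+1}})$, where $\kappa_{w_{n+1}}$ means $\kappa$.

An entry $(v,B,r)$ is *allowed by* $A$ if $(v,r)\in A$ and $B\subseteq A$.

For stems with the same last point, write $t\preceq s$ if:

- each entry $(w,A,q)$ of $s$ appears in $t$ as some $(w,A',q')$ with $A'\subseteq A$ and $q'\le q$;
- every other entry of $t$ is allowed by the set $A$ of the first entry of $s$ above it.

The poset $\mathbb R$ consists of the pairs $(s,A)$ with $s$ a stem and $A\in F$. We put $(t,B)\le(s,A)$ if $B\subseteq A$ and $t=s'{}^\frown t'$, where $s'\preceq s$ and every entry of $t'$ is allowed by $A$. Both relations are transitive because the sets are open.

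There are $\kappa$ stems, and conditions with the same stem are compatible. So $\mathbb R$ is $\kappa^+$-cc.

We use two ways of extending a condition.

**Insertion.** An entry of order $\xi$ can be inserted immediately before any entry $(w,A,q)$ with $o_w>\xi$. Take $\delta<\kappa_w$ above the rank of the preceding part of the stem. Apply (P2) to $A^{>\delta}$ to get $(v,r)$, and insert $(v,A^{>\delta}\cap X_v,r)$. Using the top set in the same way, an entry of any order $\xi<\lambda$ can be appended to the stem, arbitrarily high below $\kappa$.

**Trimming at $\delta\in[\lambda,\kappa)$.** Given $(t,B)$, write $t=t_0{}^\frown t_1$, where $t_0$ consists of the entries with points at most $\delta$. By (P1), we may replace $B$ and each set in $t_1$ by its part above $\delta$. If $(t,B)\le(s,A)$ and the last point of $s$ is at most $\delta$, the resulting condition also extends $(t_0,A^{>\delta})$.

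### The Prikry lemma

For a sentence $\sigma$ of the forcing language, let $D_\sigma$ be the set of stems $s$ such that $(s,A_s)\Vdash\sigma$ for some $A_s\in F$. This set is downward closed under $\preceq$.

**Lemma 4.** *There is one $A\in F$ such that $(s,A)\Vdash\sigma$ for all $s\in D_\sigma$.*

*Proof.* Let $A$ be the diagonal intersection of the sets $A_s$. Fix $s\in D_\sigma$ and let $\delta=\operatorname{rank}(s)$, so that $A^{>\delta}\subseteq A_s$. In an extension of $(s,A)$, any point $v$ after the last point of $s$ satisfies $s\in V_{\kappa_v}$, and hence lies above $\delta$. So trimming that extension at $\delta$ gives an extension of $(s,A_s)$. ∎

**Lemma 5.** *For each $\sigma$ there is $A\in F$ such that every stem $s$ has some $s'\preceq s$ for which $(s',A)$ decides $\sigma$.*

*Proof.* Let $D=D_\sigma$, and let $A_0$ be given by Lemma 4.

*Claim. If $\xi<\lambda$, $p\le p_\xi$ and $s^\frown(u_\xi,B,p)\in j(D)$, then $s\in D$.*

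Here $s\in V_\kappa$ and $B\in F_\xi$. The set
$$E=\{(v,r)\in X:o_v=\xi\text{ and }s^\frown(v,B\cap X_v,r)\in D\}$$
is open. Since $j(B)\cap X_\xi=B$, we have $(u_\xi,p)\in j(E)$. So $(u_\xi,p_\xi)\in j(E)$ by (2). It follows that
$$A'=A_0\cap\big(B\cup E\cup\{(v,r)\in X:o_v>\xi\}\big)\in F.$$

We show that $(s,A')\Vdash\sigma$. Take any extension and consider its entries after the last point of $s$. By insertion, we may assume that one of them has order at least $\xi$, and that the first such entry $(v,B',r)$ has order exactly $\xi$. Then $(v,r)\in E$.

We have $B'\subseteq A'\cap X_v\subseteq B\cap X_v$. The entries between the last point of $s$ and $v$ have order less than $\xi$. So they are allowed by $A'\cap X_v$, and hence by $B\cap X_v$. The entries after $v$ are allowed by $A_0$. Our condition therefore extends
$$\big(s^\frown(v,B\cap X_v,r),\,A_0\big),$$
which forces $\sigma$ because $(v,r)\in E$. This proves the claim.

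Let $A_1$ be the set of $(v,r)\in X$ such that, for all $s$, $B$ and $r'\le r$,
$$s^\frown(v,B,r')\in D\ \Longrightarrow\ s\in D.$$
This set is open, and the claim says that $A_1\in F$. Let $A$ be the intersection of $A_0$, $A_1$ and the two corresponding sets for $\neg\sigma$.

Given $s$, take an extension $(s'{}^\frown t',B)$ of $(s,A)$ that decides $\sigma$, where $s'\preceq s$. By symmetry, suppose it forces $\sigma$. Then $s'{}^\frown t'\in D$. The entries of $t'$ are allowed by $A_1$, so we can remove them one at a time from the right and stay in $D$. Hence $s'\in D$, and $(s',A)\Vdash\sigma$. ∎

## 5. Relations on $\kappa^+$ in the extension

For $\lambda\le\delta<\kappa$, let $S_\delta$ be the set of stems whose last point is at most $\delta$. The poset $(S_\delta,\preceq)$ is $\kappa$-cc. Indeed, there are fewer than $\kappa$ possibilities for such a stem apart from its last collapse condition, and that condition ranges over a $\kappa$-cc poset.

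For an $\mathbb R$-generic filter $G$, define
$$Y=\{(\delta,Z)\in V_\kappa: Z\subseteq S_\delta\text{ and }(z,X^{>\delta})\in G\text{ for some }z\in Z\}.$$

**Lemma 6.** *For each sentence $\sigma$ there are $A_\sigma\in F$ and elements $y_\sigma(\delta)\in V_\kappa$ $(\lambda\le\delta<\kappa)$ with the following property. If $s\in S_\delta$, $A\in F$ and $A^{>\delta}\subseteq A_\sigma$, then*
$$(s,A)\Vdash\ \sigma\leftrightarrow y_\sigma(\delta)\in\dot Y.$$

*Proof.* Start with the set $A_\sigma$ given by Lemma 5. For each $\delta$, choose a maximal antichain $Z_\delta$ of $S_\delta$ consisting of stems $z$ such that $(z,A_\sigma)$ decides $\sigma$. Then $Z_\delta\in V_\kappa$. By a diagonal intersection, shrink $A_\sigma$ so that
$$Z_\delta\in V_{\kappa_v}\quad\text{whenever }(v,r)\in A_\sigma\text{ and }\delta<\kappa_v.\tag{3}$$
Put $y_\sigma(\delta)=\big(\delta,\{z\in Z_\delta:(z,A_\sigma)\Vdash\sigma\}\big)$.

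Let $s,A,\delta$ be as stated. Take any extension of $(s,A)$ and trim it at $\delta$. This gives $(t_0{}^\frown t_1,B)\le(t_0,A_\sigma^{>\delta})$ with $t_0\in S_\delta$.

Choose $z\in Z_\delta$ and $t_0'\preceq t_0,z$. We may take the last collapse condition of $t_0'$ to be the union of those of $t_0$ and $z$. If $t_1$ has a first point $v$, this union lies in $V_{\kappa_v}$ by (3). Thus $(t_0'{}^\frown t_1,B)$ is a condition. It extends both the given condition and $(z,A_\sigma^{>\delta})$.

So if $(s,A)\in G$, then $(z,A_\sigma^{>\delta})\in G$ for some $z\in Z_\delta$. Moreover, $z$ is the only member of $Z_\delta$ with $(z,X^{>\delta})\in G$. This is because $Z_\delta$ is an antichain and, in any extension of $(z,X^{>\delta})$, the part of the stem with points at most $\delta$ is $\preceq z$.

Therefore $y_\sigma(\delta)\in Y$ if and only if $(z,A_\sigma)\Vdash\sigma$, which holds if and only if $\sigma$ is true in $W[G]$. ∎

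**Proposition 7.** *In $W[G]$, every $R\subseteq\kappa^+\times\kappa^+$ equals $c^{-1}[Y]$ for some colouring $c\in W$. Here $\kappa^+$ is computed in $W$.*

*Proof.* Fix a name $\dot R$ and a condition $(s,B)$. For $x\in\kappa^+\times\kappa^+$, let $\sigma_x$ be the sentence "$x\in\dot R$". By Lemma 3, there are $A\subseteq B$ in $F$ and ordinals $\delta_x<\kappa$ with $s\in S_{\delta_x}$ and $A^{>\delta_x}\subseteq A_{\sigma_x}$. Put $c(x)=y_{\sigma_x}(\delta_x)$. By Lemma 6, $(s,A)\Vdash\dot R=c^{-1}[\dot Y]$. ∎

## 6. Proof of the theorem

**Choice of $G$.** Let $\dot x$ name a subset of $\lambda$ that is new if any subset of $\lambda$ is new. The one-entry stems are downward closed under $\preceq$ and form a copy of the $\lambda^+$-closed poset $\mathbb C(\lambda,\kappa)$. Apply Lemma 5 successively to the sentences "$\alpha\in\dot x$" for $\alpha<\lambda$, and intersect the resulting sets in $F$. We obtain a condition with a one-entry stem that decides $\dot x$ completely. It therefore forces that no subset of $\lambda$ is added.

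Let $G$ be generic and contain this condition. In $W[G]$, $\lambda$ is still a successor cardinal, and in particular regular.

**Cardinals from $\kappa$ on.** Cardinals above $\kappa$ are preserved by the $\kappa^+$-cc. Let $\gamma<\kappa$. By Proposition 7, every subset of $\gamma$ is the preimage of $Y$ under a function $\gamma\to V_\kappa$ from $W$. There are only $\kappa$ such functions in $W$, so
$$2^{|\gamma|}\le|\kappa|\quad\text{in }W[G].\tag{4}$$
By Cantor's theorem $|\gamma|<|\kappa|$. Thus $\kappa$ remains a cardinal.

Likewise, $W$ has only $\theta$ colourings, so $2^{\kappa^+}\le\theta$ in $W[G]$. Hence $2^\kappa=2^{\kappa^+}=\kappa^{+3}$ there.

**The generic sequence.** Let $w_0<w_1<\cdots$ enumerate the points that occur in stems in $G$, and write $\kappa_i=\kappa_{w_i}$. By insertion, the $\kappa_i$ are unbounded in $\kappa$ and every order $\xi<\lambda$ occurs. So the sequence has length at least $\lambda$. It is continuous, because a condition trimmed at $\delta$ forces that there is a largest $\kappa_i\le\delta$.

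For $i>0$, all generic points sufficiently close below $w_i$ have smaller order than $w_i$, since they are allowed by a subset of $X_{w_i}$. It follows by induction on $\xi$ that $o_{w_i}\ge\xi$ whenever $i$ is a nonzero multiple of the ordinal power $\omega^\xi$. Indeed, for each $\eta<\xi$, such an $i$ is a limit of nonzero multiples of $\omega^\eta$, so $o_{w_i}>\eta$.

Now $\lambda=\omega^\lambda$, and every generic point has order less than $\lambda$. So $w_\lambda$ does not exist. The sequence has length exactly $\lambda$, and $\operatorname{cf}\kappa=\lambda$.

For a cardinal $\gamma\in[\lambda,\kappa)$, König's theorem gives $\operatorname{cf}(2^\gamma)>\lambda$, so $2^\gamma\ne\kappa$. By (4), $\kappa$ is a strong limit.

**$\kappa=\aleph_\lambda$.** For each $i$, some condition in $G$ contains $w_i$ and $w_{i+1}$ in its stem and forces that they are consecutive. Below it, the collapse condition at $w_i$ can be extended freely in $\mathbb C(\kappa_i,\kappa_{i+1})$. So $G$ adds a generic filter for that collapse, and at most five cardinals remain in $[\kappa_i,\kappa_{i+1})$.

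There are fewer than $\lambda$ cardinals below the successor cardinal $\kappa_0=\lambda$. Hence there are fewer than $\lambda$ cardinals below each $\gamma<\kappa$. Since $\kappa$ is a limit cardinal of cofinality $\lambda$, we conclude that $\kappa=\aleph_\lambda$.

**The universal family.** Take the colourings $d_k$ from (U). For $k<\kappa^{++}$, let $\Gamma_k$ be the graph on $\kappa^+$ in which distinct $\zeta,\eta$ are adjacent when both $d_k(\zeta,\eta)$ and $d_k(\eta,\zeta)$ lie in $Y$.

Let $R$ be the edge relation of any graph on $\kappa^+$ in $W[G]$. By Proposition 7, $R=c^{-1}[Y]$ for some colouring $c\in W$. By (U), there are $k$ and an injection $e$ such that, for all $\zeta,\eta$,
$$\zeta\mathrel R\eta\iff d_k(e(\zeta),e(\eta))\in Y.$$
Since $R$ is symmetric, $e$ embeds the graph into $\Gamma_k$ as an induced subgraph. So the graphs $\Gamma_k$, for $k<\kappa^{++}=\aleph_{\lambda+2}$, are jointly universal. ∎
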